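\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Current and occupation time: arbitrary data and optimal rate]{Joint fluctuations of current and occupation time in the symmetric exclusion process: arbitrary initial data and the optimal rate}
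\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the one-dimensional symmetric simple exclusion process started from arbitrary product measures, deterministic configurations included. We prove that current and occupation time converge jointly, as space-time fields, to an explicit Gaussian field. We also prove a multivariate Berry--Esseen bound of the optimal order $n^{-1/2}$ and Cram\'er-type tail asymptotics. The main novelty is a theorem of Lee--Yang type: the joint moment generating function of any number of currents and occupation times has no zeros in a region that does not depend on the initial measure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two basic observables of the symmetric simple exclusion process (SSEP) on $\Z$ are the current, which counts with sign the particles crossing a bond, and the occupation time of a site. At time $t$ their fluctuations are of order $t^{1/4}$ and $t^{3/4}$. We first review what is known about them. As usual, $n$ denotes the diffusive scaling parameter.

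In equilibrium, the central limit theorem for the current goes back to Arratia \cite{Arr} and De Masi and Ferrari \cite{DF}. Peligrad and Sethuraman \cite{PS} extended it to an invariance principle. The corresponding results for the occupation time are due to Kipnis \cite{Kip} and Sethuraman \cite{Set}.

In 2006, Jara and Landim \cite{JL} obtained the finite-dimensional limits of the current for a smooth nonequilibrium profile. In 2023, Erhard, Franco and Xu \cite{EFX} proved the joint invariance principle for currents and occupation times at finitely many points, for a $C^2$ profile bounded away from $0$ and $1$. For related nonequilibrium results, see \cite{FX} on additive functionals and \cite{XZ} on higher dimensions. In 2026, Tsunoda \cite{Tsu} proved convergence of the current as a space-time field, in equilibrium.

Rates of convergence are available in two situations. The first is a single current at a single time. By the stability theorem of Borcea, Br\"and\'en and Liggett \cite{BBL}, it is a shifted sum of independent Bernoulli variables. Liggett \cite{Lig} and Vandenberg-Rodes \cite{VR} used this to treat deterministic initial data; see \cite{GLP} for several counts at one time. The second is the density field on the torus, for which Gess and Konarovskyi \cite{GK1,GK2} obtained sharp rates. They assume a smooth profile and consider smooth functionals on negative Sobolev spaces, a class that does not contain the two observables above.

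Here we strengthen the theorem of \cite{EFX} in three ways. We remove all regularity and nondegeneracy assumptions on the initial product measure. We prove convergence of the whole space-time fields. Finally, we obtain the optimal rate $n^{-1/2}$ for the joint law at finitely many space-time points, uniformly over convex sets. To our knowledge, no optimal Berry--Esseen bound was known for the occupation time, or for currents at two different times, even in equilibrium.

Two tools are developed for this purpose. The first is a zero-free region for the moment generating function. Stability of the law of the configuration says nothing directly about observables of the path. We embed the Feynman--Kac formula in a larger real stable polynomial, reduce the absence of complex zeros to positivity along one real segment, and prove this positivity by a maximum principle. The last step is a continuous-time variant of the barrier method of Marcus, Spielman and Srivastava \cite{MSS}. Combining Trotter's formula with zero-preserving operations goes back to Asano \cite{Asa}.

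The second tool is a Bernstein inequality in terms of the true variance. Together the two tools bound all cumulants, with absolute constants. For the general principle that zero-free regions give normal approximation, see \cite{LPRS,MS}. No correlation estimates for more than two points are needed.

Section~\ref{s2} contains the statements. The zero-free region is established in Section~\ref{s3}, the cumulant bounds and the normal approximation in Section~\ref{s4}, and the joint limit theorem in Section~\ref{s5}.

\section{Statements}\label{s2}

\subsection{Definitions and previous results}
The SSEP $(\eta_t)_{t\ge0}$ on $\{0,1\}^\Z$ has generator
\[
\cL f(\eta)=\sum_{x\in\Z}\{f(\eta^{x,x+1})-f(\eta)\},
\]
where $\eta^{x,x+1}$ is $\eta$ with the values at $x$ and $x+1$ exchanged. We construct it from independent rate-one Poisson clocks on the bonds, and we do not accelerate time. The initial law is always a product measure with arbitrary means $m:\Z\to[0,1]$. Put $m_t(x)=\E\eta_t(x)$ and $\chi(a)=a(1-a)$. For a random variable $F$, write $\overline F=F-\E F$.

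Let $J_x(t)$ be the net number of jumps from $x$ to $x+1$ up to time $t$, and let $\Gamma_x(t)=\int_0^t\eta_s(x)\,\dd s$. Given a sequence $m^n$ of initial means, set
\[
\cJ^n(t,u)=n^{-1/2}\,\overline J_{\lfloor un\rfloor}(tn^2),\qquad
\cG^n(t,u)=n^{-3/2}\,\overline\Gamma_{\lfloor un\rfloor}(tn^2),\qquad
\rho^n(u)=m^n(\lfloor un\rfloor).
\]
The two results closest to ours are the following.

\begin{theorem}[\cite{EFX}]\label{old}
Let $m^n(x)=\rho_0(x/n)$, where $\rho_0$ is $C^2$ with bounded derivatives and bounded away from $0$ and $1$. For fixed $u_1,\dots,u_k$, the processes $(\cJ^n(\cdot,u_i),\cG^n(\cdot,u_i))_{i\le k}$ converge in the Skorohod topology to a Gaussian process.
\end{theorem}

\begin{theorem}[\cite{VR}, specialized to $\Z$]
For a deterministic initial configuration with infinitely many particles and infinitely many holes, the L\'evy distance between the standardized current $J_0(t)$ and the standard normal law is $O((\Var J_0(t))^{-1/2})$.
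\end{theorem}

\subsection{New results}
An \emph{observable} is a finite formal linear combination, over distinct pairs $(t_i,x_i)$ and with complex coefficients,
\[
F=\sum_i\big\{a_iJ_{x_i}(t_i)+b_i\Gamma_{x_i}(t_i)\big\}.
\qquad\text{We set}\qquad
\|F\|=\sum_i\big\{|a_i|+|b_i|\sqrt{t_i}\big\}.
\]
We write $\Var F=\E|\overline F|^2$, and $\kappa_k(F)$ for the $k$-th cumulant of $F$.

\begin{theorem}[Zero-free region and cumulants]\label{LY}
For every initial product measure and every observable $F$:
\begin{enumerate}
\item[(i)] $\E e^{F}\ne0$ whenever $\|F\|<1/200$;
\item[(ii)] $|\kappa_k(F)|\le 16\,k!\,(200\|F\|)^{k-2}\Var F$ for all $k\ge3$.
\end{enumerate}
\end{theorem}

For random vectors in $\R^d$, let $d_c(X,Y)=\sup_A|\Pb(X\in A)-\Pb(Y\in A)|$, the supremum being over Borel convex sets. Let $N$ be a standard Gaussian vector.

\begin{theorem}[Normal approximation]\label{BE}
Let $F=(F_1,\dots,F_d)$ be real observables with invertible covariance matrix $\Sigma$, under any initial product measure. Put $X=\Sigma^{-1/2}\overline F$ and $\eps=\max\{\|\xi\cdot\Sigma^{-1/2}F\|:\xi\in\R^d,\ |\xi|=1\}$. Then
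\[
d_c(X,N)\le C_d\,\eps ,
\]
where $C_d$ depends only on $d$. If $d=1$, so that $\eps=\|F\|/\sqrt{\Var F}$, there are absolute constants $c,C>0$ such that
\[
\Big|\log\frac{\Pb(X\ge x)}{\Pb(N\ge x)}\Big|\le C\eps(1+x^3)\qquad\text{for all $x\ge0$ with $1+x\le c/\eps$.}
\]
\end{theorem}

To describe the limit, let
\[
q_t(v)=\frac{e^{-v^2/4t}}{\sqrt{4\pi t}},\qquad
\mathsf R_t(v)=\int_{-\infty}^vq_t(v')\,\dd v'-\one_{\{v\ge0\}},\qquad
\mathsf G_t(v)=\int_0^tq_r(v)\,\dd r .
\]
Given measurable $\rho_0,\vartheta:\R\to[0,1]$, put $\rho_s=q_s*\rho_0$. With independent white noises $W_0$ on $\R$ and $W$ on $\R_+\times\R$, define
\begin{equation}\label{limit}
\begin{aligned}
\cJ(t,u)&=\int\mathsf R_t(v-u)\sqrt{\vartheta(v)}\,W_0(\dd v)+\int_0^t\!\!\int q_{t-s}(v-u)\sqrt{2\chi(\rho_s(v))}\,W(\dd s,\dd v),\\
\cG(t,u)&=\int\mathsf G_t(v-u)\sqrt{\vartheta(v)}\,W_0(\dd v)+\int_0^t\!\!\int\mathsf R_{t-s}(v-u)\sqrt{2\chi(\rho_s(v))}\,W(\dd s,\dd v).
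\end{aligned}
\end{equation}
The distance from the initial data to $(\rho_0,\vartheta)$ is measured by
\[
\delta_n=\sup_{a<b\le a+1}\Big\{\Big|\int_a^b(\rho^n-\rho_0)\Big|+\Big|\int_a^b(\chi(\rho^n)-\vartheta)\Big|\Big\}.
\]

\begin{theorem}[Joint fluctuations]\label{main}
Let $m^n:\Z\to[0,1]$ be arbitrary.
\begin{enumerate}
\item[(i)] If $\rho^n\to\rho_0$ and $\chi(\rho^n)\to\vartheta$ weakly-$*$ in $L^\infty(\R)$, then $(\cJ^n,\cG^n)$ converges in distribution to $(\cJ,\cG)$, uniformly on compact subsets of $\R_+\times\R$.
\item[(ii)] Suppose that $\rho_0$ is neither a.e.\ $0$ nor a.e.\ $1$. Fix distinct points $(t_i,u_i)$, $i\le k$, with $t_i>0$. Let $V_n=(\cJ^n(t_i,u_i),\cG^n(t_i,u_i))_{i\le k}$, and let $V$ be the corresponding vector for \eqref{limit}. There are $c,C>0$, depending only on these points, $\rho_0$ and $\vartheta$, such that for all $n$
\[
c\,n^{-1/2}\le d_c(V_n,V)\le C\,(n^{-1/2}+\delta_n).
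\]
\end{enumerate}
\end{theorem}

In (i) we mean that $(\cJ^n,\cG^n)$ differs, by an error tending to zero locally uniformly in probability, from continuous fields that converge in law in $C(\R_+\times\R,\R^2)$.

\begin{remark}
By weak-$*$ compactness, every sequence $m^n$ satisfies the hypothesis of (i) along a subsequence. Thus \eqref{limit} describes all possible limits. For $m^n(x)=\rho_0(x/n)$, with $\rho_0$ either $\frac12$-H\"older or of bounded variation, we have $\vartheta=\chi(\rho_0)$ and $\delta_n=O(n^{-1/2})$. This covers Theorem~\ref{old} and the step configuration. Deterministic configurations give $\vartheta=0$, and periodic ones have $\delta_n=O(1/n)$.

For initial laws that are not product measures one can condition on $\eta_0$. If the initial profile converges to $\rho_0$ weakly-$*$ in probability, then by (i) the conditionally centred fields converge to \eqref{limit} with $\vartheta=0$.
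\end{remark}

\begin{remark}\label{sharp}
The lower bound in (ii) comes from the integrality of the current, but the rate is also optimal for the occupation time alone. In equilibrium at a density in $(0,1)\setminus\{\frac12\}$, the Kolmogorov distance between the standardized $\Gamma_0(t)$ and $N$ is of exact order $t^{-1/4}$; see Section~\ref{s53}. We do not claim a rate in path space.
\end{remark}

\begin{remark}
In the first arXiv version of \cite{EFX}, the term containing $\partial_t\chi(\rho_t)-\Delta\chi(\rho_t)$ has coefficient $2$ in the covariance of two occupation times. It has coefficient $-1$ in the density covariance from which that formula is derived. The representation \eqref{limit} agrees with the latter.
\end{remark}

We end with some conventions. Let $S_t$ be the random walk with generator $\Delta f(x)=f(x+1)+f(x-1)-2f(x)$, started at $0$. Its law is $p_t$ and its semigroup is $P_t$. Let $\nabla f(x)=f(x+1)-f(x)$. Unimodality of $p_t$ and Fourier inversion give
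\begin{equation}\label{heat}
\sum_x|\nabla p_t(x)|=2p_t(0)\le t^{-1/2}.
\end{equation}

We shall approximate the process either by deleting the sites outside a large interval $\Lambda$, or by emptying them at time $0$. Almost surely, there are bonds on both sides of all the $x_i$ whose clocks do not ring before $\max_it_i$. So either operation leaves an observable $F$ unchanged once $\Lambda$ is large. Moreover, $|F|$ is dominated, uniformly in $\Lambda$, by an affine function of finitely many Poisson variables. Hence moments converge, and $\E e^{\lambda F}$ converges locally uniformly in $\lambda\in\mathbb C$.

\section{A zero-free region -- Proof of Theorem~\ref{LY}(i)}\label{s3}

\subsection{Stable polynomials}
A polynomial is \emph{stable} if it does not vanish when all its variables have positive imaginary part. It is \emph{multi-affine} if it has degree at most one in each variable. We use four known facts.
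\begin{enumerate}
\item[(S1)] A nonzero limit of stable polynomials of bounded degree is stable (Hurwitz).
\item[(S2)] If $f$ is multi-affine and stable, so is any convex combination of $f$ and $f$ with two variables exchanged \cite[Theorem 4.20]{BBL}.
\item[(S3)] If $f$ is real, multi-affine and stable, then $\partial_xf\,\partial_yf\ge f\,\partial_x\partial_yf$ at every real point \cite[Theorem 5.6]{Bra}. Thus $\partial_x\partial_y\log|f|\le0$ at real points where $f\neq0$, also for $x=y$.
\item[(S4)] Let $f$ be real and homogeneous with $f(e)\ne0$, and suppose that $s\mapsto f(\xi+se)$ has only real zeros for every real $\xi$. Then $K=\{\xi:f(\xi+se)\ne0\text{ for all }s\ge0\}$ is a convex cone, and $f(\xi+i\xi')\ne0$ for $\xi\in K$ and $\xi'$ real \cite{Gar}.
\end{enumerate}

The next lemma reduces a complex question to a real one. A statement of this kind, with the same M\"obius substitution, appears in \cite[Appendix B]{Gut}.

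\begin{lemma}\label{disc}
Let $f$ be a real, multi-affine, stable polynomial in $M$ variables, and let $\mathbf h\in(0,\infty)^M$. If $f(s\mathbf h)\ne0$ for $-1<s<1$, then $f(\zeta)\ne0$ whenever $|\zeta_j|<\mathbf h_j$ for all $j$.
\end{lemma}

\begin{proof}
The polynomial $g(\omega)=\prod_j(1+\omega_j)\,f\big((\mathbf h_j\frac{\omega_j-1}{\omega_j+1})_j\big)$ is real and stable, and $g(s\one)\ne0$ for $s>0$. We must show that $g(\omega)\neq0$ when all $\re\omega_j>0$.

Let $\hat g(\omega,\omega_0)=\omega_0^{\deg g}g(\omega/\omega_0)$. By (S1), $\hat g(\cdot,0)$ is stable. Being homogeneous, it has no zero in $(0,\infty)^M$. Since $g$ and $\hat g(\cdot,0)$ are real and stable, (S4) applies to $\hat g$ with $e=(\one,0)$. The cone $K$ contains $(\omega,0)$ for $\omega\in(0,\infty)^M$, and $(s\one,1)$ for $s>0$. By convexity it contains $(\omega,1)$ for every $\omega\in(0,\infty)^M$. The last assertion of (S4) finishes the proof.
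\end{proof}

In the rest of this section the process lives on a finite interval $\Lambda$, and $\Delta$ is the Laplacian of the graph $\Lambda$. We identify a function of the spins $2\eta(x)-1$ with its multi-affine extension $U(z)$, $z\in\mathbb C^\Lambda$. Its mean under the initial measure is then $U(2m-1)$. The generator acts by exchanging variables, so that, summing over the bonds of $\Lambda$,
\begin{equation}\label{gen}
\cL U=\sum_x(\Delta z)_x\,\partial_xU-\sum_{\{x,y\}}(z_x-z_y)^2\,\partial_x\partial_yU .
\end{equation}

If $U=U'+z_xU''$ with $U',U''$ free of $z_x$, set $D_xU=U''$ and $D_x^*U=z_xU'$. Multiplication by the spin at $x$ is the operator $D_x+D_x^*$. Both $D_x$ and $D_x^*$ square to zero, and
\[
(1+\alpha D_x)U=U\big|_{z_x\to z_x+\alpha},\qquad
(1-\beta D_x^*)U=(1-\beta z_x)\,U\big|_{z_x\to 1/(z_x^{-1}-\beta)} .
\]
Therefore these two operators preserve stability, both when $\alpha,\beta$ are real numbers and when they are new variables. By (S1), (S2) and Trotter's formula, $e^{t\cL}$ preserves stability too, also in the presence of additional variables.

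\subsection{The barrier estimate}
Put $\delta=1/100$. Fix $T>1$, finitely many sites $x_i$, weights $\mu_i\ge0$ and times $1\le t_i<T$. Fix also a right-continuous step function $g\ge0$ on $[0,T]$. Write $\ell_i=\sqrt{t_i}$ and $I_i=[T-t_i,T]$, and consider
\begin{equation}\label{major}
v_\tau(x)=g(\tau)+\sum_i\mu_i\one_{I_i}(\tau)\one_{\{x=x_i\}},\qquad\text{where}\quad\int_0^Tg+\sum_i\mu_i\ell_i\le\delta .
\end{equation}
We take $\Lambda$ so large that $|\Lambda|\ge\sqrt T$ and that it contains all sites within distance $\ell_i+2$ of $x_i$.

\begin{proposition}\label{barrier}
Let $0<\eps\le\delta$, and let $U_\tau$ solve
\[
\partial_\tau U_\tau=\cL U_\tau+\sum_xv_\tau(x)(D_x^*-D_x)U_\tau,\qquad U_0=\prod_x(1+\eps z_x).
\]
Then $U_T>0$ on $[-2,\infty)^\Lambda$.
\end{proposition}

\begin{proof}
By Trotter's formula and (S1), each $U_\tau$ is real and stable. We follow $U_\tau$ along a moving point $z(\tau)$, and we bound its logarithmic derivatives there.

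\smallskip\noindent\textbf{Step 1: the moving point.}
Let
\[
\psi_i(x)=\frac12\sum_{0\le j<|x-x_i|}\Big(1-\frac j{\lceil\ell_i\rceil}\Big)^+ .
\]
Then $0\le\psi_i\le\ell_i$, $|\nabla\psi_i|\le\frac12$ and $\Delta\psi_i\ge\one_{\{x_i\}}-\frac1{2\ell_i}$. With $B=\sum_i\mu_i\one_{I_i}$, define
\[
z_x(\tau)=-3+10\sum_i\mu_i\one_{I_i}(\tau)\psi_i(x)+\int_0^\tau\Big(10g+50B^2+5\sum_i\frac{\mu_i}{\ell_i}\one_{I_i}\Big)\dd s .
\]
This path is right-continuous and jumps only upwards. Minkowski's inequality gives $\int B^2\le\delta^2$, so $-3\le z_x\le-3+15\delta+50\delta^2\le-2$. Also $|\nabla z|\le5B$. Since $1+z_x^2\le10$, outside finitely many times we have
\begin{equation}\label{super}
\Theta_x:=\dot z_x+(\Delta z)_x-\sum_{y\sim x}(z_x-z_y)^2-(1+z_x^2)\,v_\tau(x)\ge0 .
\end{equation}

Introduce the following functions of $(\tau,z)$:
\[
w_x=\frac{\partial_xU_\tau}{U_\tau},\qquad c_{xy}=\frac{\partial_x\partial_yU_\tau}{U_\tau},\qquad r_{xu}=-\partial_xw_u=r_{ux}.
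\]
By (S3), $r_{xu}\ge0$ and $c_{xy}\le w_xw_y$ at all real points where $U_\tau\ne0$. Call $\tau$ \emph{good} if, at the point $z(\tau)$, all Taylor coefficients $\partial_AU_\tau$, $A\subset\Lambda$, are positive and $\max_xw_x<\frac14$. These properties persist when the point is moved upwards. Time $0$ is good, with $w_x\le2\delta$. It suffices to show that $T$ is good. Suppose not. By right-continuity there is a first time $\tau_*>0$ that is not good.

\smallskip\noindent\textbf{Step 2: a differential inequality.}
Let $\tau<\tau_*$ and $z=z(\tau)$, so that $0\le c_{xy}\le\frac1{16}$. For $x\ne y$ and $s\in[0,1]$,
\[
U_\tau(z-se_x-se_y)/U_\tau(z)=1-s(w_x+w_y)+s^2c_{xy}>0 .
\]
By (S3), $w_u$ is nondecreasing in $s$ along this segment. Comparing its endpoints gives $\partial_u\log(1-w_x-w_y+c_{xy})\ge0$, that is,
\begin{equation}\label{key}
-\partial_uc_{xy}\le r_{xu}+r_{yu}\qquad\text{for all }u\in\Lambda .
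\end{equation}
From \eqref{gen} and $D_x^*U=z_xU-z_x^2\partial_xU$ we get
\[
\partial_\tau\log U_\tau=\sum_x(\Delta z)_xw_x-\sum_{\{x,y\}}(z_x-z_y)^2c_{xy}+\sum_xv_\tau(x)\big\{z_x-(1+z_x^2)w_x\big\}.
\]
Differentiate in $z_u$, use \eqref{key}, and add the term $-\sum_x\dot z_xr_{xu}$ due to the motion of the point. For $w_u(\tau):=w_u(\tau,z(\tau))$ this yields
\[
\frac{\dd w_u}{\dd\tau}\le(\Delta w)_u+2\sum_{y\sim u}(z_y-z_u)c_{uy}+(1-2z_uw_u)\,v_\tau(u)-\sum_xr_{xu}\Theta_x .
\]
The last sum is nonnegative by \eqref{super}, and $1-2z_uw_u\le\frac52$. At the jumps of $z$, each $w_u$ can only decrease.

\smallskip\noindent\textbf{Step 3: integration.}
Let $p^\Lambda$ be the heat kernel of $\Lambda$. The method of images and \eqref{heat} give
\[
\sum_{\{x,y\}}|p_t^\Lambda(u,x)-p_t^\Lambda(u,y)|\le t^{-1/2}.
\]
Consequently $p^\Lambda_t(u,x)\le|\Lambda|^{-1}+t^{-1/2}\le2t^{-1/2}$ for $t\le T$. We apply Duhamel's formula and sum by parts in the term containing $c$, which is symmetric. For $\tau<\tau_*$ we obtain
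\begin{equation}\label{wbound}
w_u(\tau)\le2\delta+\int_0^\tau\Big\{\frac58\,\frac{B(s)}{\sqrt{\tau-s}}+\frac52\,g(s)+\frac{5B(s)}{\sqrt{\tau-s}}\Big\}\dd s\le14\,\delta ,
\end{equation}
because $\int_{I_i\cap[0,\tau]}(\tau-s)^{-1/2}\dd s\le2\ell_i$.

\smallskip\noindent\textbf{Step 4: conclusion.}
Suppose that $U$ is real, multi-affine and stable, that $U(z)>0$, and that all Taylor coefficients of $U$ at $z$ are nonnegative. For disjoint $A,A'\subset\Lambda$ and $s\ge0$, (S3) gives
\[
U(z+s\one_A)\,U(z+s\one_{A'})\ge U(z)\,U(z+s\one_{A\cup A'}).
\]
Letting $s\to\infty$, we find that at $z$
\begin{equation}\label{sub}
\partial_AU\;\partial_{A'}U\ge U\;\partial_{A\cup A'}U .
\end{equation}
The top coefficient of $U_\tau$ satisfies $\frac{\dd}{\dd\tau}\partial_\Lambda U_\tau=\sum_xv_\tau(x)\,\partial_{\Lambda\setminus\{x\}}U_\tau(0)$. This is nonnegative for $\tau<\tau_*$, since $z(\tau)\le0$. Thus $\partial_\Lambda U_\tau\ge\eps^{|\Lambda|}$. Iterating \eqref{sub},
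\[
U_\tau(z(\tau))\ge\frac{\partial_\Lambda U_\tau}{\prod_xw_x}\ge(4\eps)^{|\Lambda|}.
\]
These two lower bounds and \eqref{wbound} pass to the limit for $U_{\tau_*}$ at $z(\tau_*-)$, where all Taylor coefficients are nonnegative. By \eqref{sub} with $A'=\Lambda\setminus A$, they are all positive. As $z(\tau_*)\ge z(\tau_*-)$ and $14\delta<\frac14$, the time $\tau_*$ is good. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{LY}(i)}
Let $v$ be as in \eqref{major}, with $g>0$. Let $V_\tau(x)$ be a complex right-continuous step function of $\tau$ with $|V|\le v$. We first claim that
\begin{equation}\label{FK}
\E\exp\Big(\lambda\int_0^T\sum_xV_{T-s}(x)\eta_s(x)\,\dd s\Big)\ne0\qquad\text{for }|\lambda|<1 .
\end{equation}
Take a partition $0=\tau_0<\dots<\tau_L=T$ containing all discontinuities of $v$ and $V$, and put $\theta_k=\tau_{k+1}-\tau_k$. Define
\[
Z(\alpha,\beta,\gamma,z)=A_{L-1}\cdots A_0\prod_x(1-\gamma_xz_x),\qquad
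A_k=e^{\theta_k\cL}\prod_x(1+\alpha_{k,x}D_x)(1-\beta_{k,x}D_x^*).
\]
This polynomial is real, multi-affine and stable in all its variables. It is also even, since the substitution $z\to-z$ commutes with $\cL$ and changes the signs of $D_x$ and $D_x^*$.

Let $\mathbf h$ be the point $\alpha_{k,x}=\beta_{k,x}=\theta_kv_{\tau_k}(x)$, $\gamma_x=\delta$, $z_x=2$. As the mesh tends to zero, $Z(-s\mathbf h)$ converges uniformly in $s\in[0,1]$ to $U_T(-2s\one)$. Here $U$ is the solution in Proposition~\ref{barrier} with $sv$ in place of $v$ and with $\eps=s\delta$. The limit is continuous in $s$, equals $1$ at $s=0$, and is positive for $s>0$. So for fine partitions, $Z(s\mathbf h)>0$ for all $s\in[-1,1]$. By Lemma~\ref{disc}, $Z$ does not vanish at
\[
\alpha_{k,x}=-\beta_{k,x}=\tfrac12\lambda\,\theta_kV_{\tau_k}(x),\qquad\gamma=0,\qquad z=2m-1,\qquad|\lambda|<1 .
\]
By the Trotter and Feynman--Kac formulas, these values converge locally uniformly in $\lambda$ to
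\[
\E\exp\Big(\frac\lambda2\int_0^T\sum_xV_{T-s}(x)(2\eta_s(x)-1)\,\dd s\Big).
\]
This function equals $1$ at $\lambda=0$, so Hurwitz's theorem gives \eqref{FK}.

Now let $\|F\|<1/200$ and $T=2+\max_it_i$. It suffices to show that $\E e^{\lambda F}\neq0$ for $|\lambda|<1$, since $F$ may be replaced by a slightly larger multiple. On $\Lambda$ we have $J_x(t)=\sum_{y>x}(\eta_t(y)-\eta_0(y))$. Replace $\eta_t$ and $\eta_0$ in this formula by their averages over $[t,t+\theta]$ and $[0,\theta]$, where $0<\theta<1$. Then $F$ takes the form of the integral in \eqref{FK}.

We dominate the resulting $V$ as follows. Each current contributes $2|a_i|$ to $\int g$. An occupation time with $t_i<1$ contributes $|b_i|t_i\le|b_i|\sqrt{t_i}$ to $\int g$. For the other occupation times we take $\mu_i=|b_i|$. The total is at most $2\|F\|<\delta$, which leaves room to make $g$ strictly positive. Thus \eqref{FK} applies. Let $\theta\to0$ and then $\Lambda\uparrow\Z$, using Hurwitz's theorem each time. \qed

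\section{Cumulant estimates -- Proofs of Theorems~\ref{LY}(ii) and \ref{BE}}\label{s4}

\subsection{Two-point correlations and a martingale decomposition}

\begin{lemma}\label{two}
For every initial product measure and all $x\ne y$, we have $0\le-\Cov(\eta_t(x),\eta_t(y))\le Ct^{-1/2}$, with $C$ an absolute constant.
\end{lemma}

\begin{proof}
Let $p^{(2)}$ be the transition probability of two unlabelled exclusion particles. Duality gives the standard formula
\[
-\Cov(\eta_t(x),\eta_t(y))=\int_0^t\sum_u(\nabla m_s(u))^2\,p^{(2)}_{t-s}(\{x,y\},\{u,u+1\})\,\dd s ,
\]
so the covariance is nonpositive. Apply this fact to the initial configuration $\{x,y\}$, and put $\pi_r=p_r(\cdot-x)+p_r(\cdot-y)$. We get
\[
p_r^{(2)}(\{x,y\},\{u,u+1\})\le\pi_r(u)\pi_r(u+1)\le r^{-1/2}\pi_r(u).
\]
For $s\ge t/2$, use $|\nabla m_s|\le s^{-1/2}$, which follows from \eqref{heat}. For $s\le t/2$, use $\int_0^tP_{t-s}(\nabla m_s)^2\,\dd s\le1$, which follows from $\partial_sP_{t-s}m_s^2\le-P_{t-s}(\nabla m_s)^2$. Both ranges contribute $O(t^{-1/2})$.
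\end{proof}

The processes $M_y(t)=J_y(t)-\int_0^t(\eta_s(y)-\eta_s(y+1))\,\dd s$ are orthogonal martingales with jumps $\pm1$, and $\dd\langle M_y\rangle_s=(\eta_s(y)-\eta_s(y+1))^2\dd s$. With finitely many particles, for bounded $f$,
\[
\dd\sum_yf(y)\eta_s(y)=\sum_y\Delta f(y)\,\eta_s(y)\,\dd s+\sum_y\nabla f(y)\,\dd M_y(s).
\]
Put $R_t(y)=\Pb(S_t\le y)-\one_{\{y\ge0\}}$ and $G_t=\int_0^tp_r\,\dd r$, so that $\nabla G_t=R_t$. We apply the last formula to the time-dependent functions $P_{t-s}\one_{(x,\infty)}$ and $G_{t-s}(\cdot-x)$. For every observable this gives
\begin{equation}\label{mart}
\overline F=\sum_yh(y)\overline\eta_0(y)+\sum_y\int_0^\infty k_s(y)\,\dd M_y(s),
\end{equation}
where $h$ and $k$ depend linearly on $F$, and
\begin{equation}\label{kernels}
\begin{aligned}
F=J_x(t):&\qquad h(y)=R_t(y-x-1),&k_s(y)&=p_{t-s}(y-x)\one_{\{s<t\}},\\
F=\Gamma_x(t):&\qquad h(y)=G_t(y-x),&k_s(y)&=R_{t-s}(y-x)\one_{\{s<t\}}.
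\end{aligned}
\end{equation}
Hence, for real $F$ and with $e_s(y)=\E(\eta_s(y)-\eta_s(y+1))^2$,
\begin{equation}\label{var}
\Var F=\sum_yh(y)^2\chi(m(y))+\int_0^\infty\sum_yk_s(y)^2e_s(y)\,\dd s .
\end{equation}
The kernels are square summable, so \eqref{var} extends to all product measures by approximation.

For $f\ge0$ let $\mathcal K(f)=\sup_{s,y}\int_s^\infty P_{r-s}f_r(y)\,\dd r$. For real $F$ we have
\begin{equation}\label{kato}
\sup|h|\le\|F\|,\qquad\sup|k|\le\|F\|,\qquad\mathcal K(k^2)\le\|F\|^2 .
\end{equation}
By Minkowski's inequality it is enough to check the two cases in \eqref{kernels}. We have $|R_t|\le\frac12\wedge t\le\sqrt t$ and $G_t\le\sqrt t$. Finally, by \eqref{heat},
\[
\int_s^tP_{r-s}(p_{t-r}^2)\,\dd r\le p_{t-s}(0)\int_s^tp_{t-r}(0)\,\dd r\le\tfrac12 .
\]

\subsection{Exponential moments}
The next lemma is the known comparison with independent walks (see \cite{GHM}), combined with Khas'minskii's lemma.

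\begin{lemma}\label{comp}
Let $f\ge0$ be bounded and vanish after some time $T$, with $\mathcal K(f)\le\frac12$. Let $Q=\int\sum_yf_s(y)\eta_s(y)\,\dd s$. Then $\E e^{Q}\le e^{2\E Q}$. The same holds with $1-\eta$ in place of $\eta$.
\end{lemma}

\begin{proof}
By particle--hole symmetry and monotone convergence, it suffices to prove the first statement for finitely many particles. Let $\varphi_s(y)=\E\exp\int_s^Tf_r(y+S_{r-s})\,\dd r$. Expanding the exponential gives $\varphi\le\sum_{j\ge0}\mathcal K(f)^j\le2$. Since $\partial_s\varphi+\Delta\varphi+f\varphi=0$, it follows that $\varphi_0\le1+2\int_0^TP_rf_r\,\dd r$.

For $\Phi_s(\eta)=\prod_y\varphi_s(y)^{\eta(y)}$ we have $\cL\Phi_s\le\Phi_s\sum_y\eta(y)\Delta\varphi_s(y)/\varphi_s(y)$. Indeed, a bond with both ends occupied contributes zero to the left side, and $\Phi_s\,(a+a^{-1}-2)\ge0$ to the right side, for some $a>0$. Thus $\exp(\int_0^s\sum_yf_r(y)\eta_r(y)\,\dd r)\,\Phi_s(\eta_s)$ is a supermartingale, and
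\[
\E e^Q\le\prod_y\big\{1+m(y)(\varphi_0(y)-1)\big\}\le e^{2\E Q}.\qedhere
\]
\end{proof}

\begin{proposition}\label{bern}
If $F$ is real and $\|F\|\le\frac16$, then $\E e^{\overline F}\le e^{8\Var F}$.
\end{proposition}

\begin{proof}
We may assume that there are finitely many particles. Let $\sigma_0^2=\sum_yh(y)^2\chi(m(y))$ and
\[
Q=\int\sum_yk_s(y)^2(\eta_s(y)-\eta_s(y+1))^2\,\dd s,
\]
so that $\Var F=\sigma_0^2+\E Q$. Recall that $e^a-1-a\le a^2$ for $|a|\le1$. By \eqref{mart} and \eqref{kato}, the exponential martingale then gives $\E\exp(2\overline F-4\sigma_0^2-4Q)\le1$. By Cauchy--Schwarz, $\E e^{\overline F}\le e^{2\sigma_0^2}(\E e^{4Q})^{1/2}$.

For each $(s,y)$ let $a=m_s(y)+m_s(y+1)$. Bound $(\eta_s(y)-\eta_s(y+1))^2$ by $\eta_s(y)+\eta_s(y+1)$ if $a\le1$, and by $2-\eta_s(y)-\eta_s(y+1)$ otherwise. This gives $Q\le Q_1+Q_0$, where $Q_1$ is linear in $\eta$ and $Q_0$ is linear in $1-\eta$. Their nonnegative weights have $\mathcal K\le2\|F\|^2\le\frac1{18}$.

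By Lemma~\ref{two},
\[
e_s(y)\ge a-2m_s(y)m_s(y+1)\ge a-\tfrac12a^2\ge\tfrac12\min\{a,2-a\}.
\]
Hence $\E Q_1+\E Q_0\le2\E Q$, and Lemma~\ref{comp} yields
\[
\E e^{4Q}\le(\E e^{8Q_1}\,\E e^{8Q_0})^{1/2}\le e^{16\E Q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LY}(ii)]
Normalize so that $\|F\|=1$, and let $r=1/200$. By part (i), $\Psi(\lambda)=\log\E e^{\lambda\overline F}$ is analytic in $|\lambda|<r$, with $\Psi(0)=0$. Proposition~\ref{bern}, applied to $\re(\lambda F)$, gives $\re\Psi\le8r^2\Var F$ in this disc. By Carath\'eodory's inequality, the $k$-th Taylor coefficient of $\Psi$ is at most $16r^{2-k}\Var F$ in modulus.
\end{proof}

\subsection{Proof of Theorem~\ref{BE}}
Constants here depend only on $d$, and we may assume that $\eps$ is small. For $\xi\in\mathbb C^d$, the variable $\xi\cdot X$ is a centred observable with variance $|\xi|^2$ and norm at most $2\eps|\xi|$. Summing the cumulant series, we get
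\begin{equation}\label{cf}
\phi(\xi):=\E e^{i\xi\cdot X}=\exp\big\{-\tfrac12\,\xi\cdot\xi+O(\eps|\xi|^3)\big\}\qquad\text{for }|\xi|\le1/(800\eps).
\end{equation}
By Cauchy's estimates there is $c>0$ such that, for real $|\xi|\le c/\eps$, all derivatives of $\phi(\xi)-e^{-|\xi|^2/2}$ of order at most $d$ are $O(\eps e^{-|\xi|^2/4})$.

Let $Y$ be an independent vector whose characteristic function is smooth and supported in $\{|\xi|\le c\}$. Let $f$ be the difference between the densities of $X+\eps Y$ and $N+\eps Y$. By Cauchy--Schwarz and Plancherel,
\[
\|f\|_1\le C\|(1+|x|)^df\|_2\le C\eps .
\]

We remove the smoothing in the usual way. Choose $L$ with $\Pb(|Y|\le L)=\frac34$, and put $r=\eps L$. For convex $A$, let $A^r$ and $A^{-r}$ be its outer and inner parallel sets. They are convex, and $\Pb(N\in A^{2r}\setminus A^{-2r})\le Cr$ by \cite[\S3]{BR}. For $|y|\le r$ we have $A\subset A^r-y\subset A^{2r}$. Conditioning on $Y$ gives
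\[
C\eps\ge\int_{A^r}f\ge\tfrac34\big\{\Pb(X\in A)-\Pb(N\in A)-Cr\big\}-\tfrac14\,d_c(X,N).
\]
Using $A^{-r}$ gives the same inequality with $X$ and $N$ exchanged. Taking the supremum over $A$, we conclude that $d_c(X,N)\le C\eps$.

For $d=1$, Theorem~\ref{LY}(ii) gives $|\kappa_k(X)|\le k!/D^{k-2}$ for $k\ge3$, with $D=1/(3200\eps)$. For any standardized variable satisfying these bounds, \cite[Lemma 2.3]{SS} gives
\[
\Pb(X\ge x)=\Pb(N\ge x)\exp\{O((1+x^3)/D)\}\qquad\text{for }x\ge0,\ 1+x\le cD,
\]
with absolute constants. This is the second assertion. \qed

\section{Joint fluctuations -- Proof of Theorem~\ref{main}}\label{s5}

In this section, the constants implicit in $\lesssim$ and $O(\cdot)$ do not depend on $n$ or on the initial means.

\subsection{Tightness}
Let $F$ be a real observable. Applying Proposition~\ref{bern} to $\pm F/(6\|F\|+6\sqrt{\Var F})$ gives, for every $p<\infty$,
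\[
\|\overline F\|_{L^p}\le C_p\big(\sqrt{\Var F}+\|F\|\big).
\]
By \eqref{var}, $\Var F\le2\Var_*F$, where $\Var_*$ refers to the stationary process of density $\frac12$. For that process, and for $s\le t$ and $x<y$,
\begin{align*}
\Var_*(J_x(t)-J_x(s))&=\tfrac14\|R_{t-s}\|_2^2+\tfrac12\int_0^{t-s}p_{2r}(0)\,\dd r\lesssim(t-s)^{1/2},\\
\Var_*(J_x(t)-J_y(t))&=\Var_*\sum_{x<u\le y}(\eta_t(u)-\eta_0(u))\le y-x,\\
\Var_*(\Gamma_x(t)-\Gamma_x(s))&=\tfrac12\int_0^{t-s}(t-s-r)\,p_r(0)\,\dd r\lesssim(t-s)^{3/2},\\
\Var_*(\Gamma_x(t)-\Gamma_y(t))&\le t\int_0^\infty(p_r(0)-p_r(y-x))\,\dd r=\tfrac12\,t\,(y-x).
\end{align*}
For times in $[0,T]$, an increment of $\cJ^n$ or $\cG^n$ is a centred observable of norm $O(n^{-1/2})$. Hence, for points of the grid $n^{-2}\Z_+\times n^{-1}\Z$ with $s,t\le T$,
\[
\|\cJ^n(t,u)-\cJ^n(s,u')\|_{L^p}+\|\cG^n(t,u)-\cG^n(s,u')\|_{L^p}\le C_{p,T}\big(|t-s|^{1/4}+|u-u'|^{1/2}\big).
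\]
The bilinear interpolations from the grid satisfy the same bound everywhere, and they vanish at $t=0$. They are tight by the Kolmogorov--Chentsov criterion.

It remains to compare the fields with their interpolations. A compact set meets $O(n^3)$ cells of the grid. By the last bound with large $p$, the largest increment between neighbouring grid points tends to zero in probability. During a unit of microscopic time, $\overline\Gamma_x$ changes by at most $1$, and $\overline J_x$ by at most $1$ plus the number of rings of one clock. The maximum of $O(n^3)$ Poisson variables of mean one is $O(\log n)$ in probability. So the interpolation error tends to zero locally uniformly in probability.

\subsection{Calculus of covariances}
Fix points $(t_i,u_i)$ and let $\Sigma_n$ be the covariance matrix of $V_n$. Let $\Sigma(\rho_0,\vartheta)$ be that of $V$. If $(\mathsf h,\mathsf k)$ and $(\mathsf h',\mathsf k')$ are the kernels of two coordinates in \eqref{limit}, the corresponding entry of $\Sigma(\rho_0,\vartheta)$ is
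\begin{equation}\label{cov}
\int\mathsf h\,\mathsf h'\,\vartheta\,\dd v+2\iint\mathsf k_s\,\mathsf k'_s\;\chi(q_s*\rho_0)\,\dd v\,\dd s .
\end{equation}
The kernels of a coordinate at time $t$ satisfy $\|\mathsf k_s\|_2^2\lesssim(t-s)^{-1/2}$ for $s<t$, and $\mathsf k_s=0$ for $s\geq t$. Therefore
\begin{equation}\label{int}
\int(1+s^{-1/2})\,\|\mathsf k_s\|_2\,\|\mathsf k_s'\|_2\,\dd s<\infty .
\end{equation}

\begin{lemma}\label{covlem}
We have $\Sigma_n=\Sigma(\rho^n,\chi(\rho^n))+O(n^{-1/2})$.
\end{lemma}

\begin{proof}
We use the local limit theorem in the standard form
\[
|p_t(y)-q_t(v)|\lesssim t^{-1}(1+|v|/\sqrt t)^{-3}\qquad\text{for }t\ge1,\ |y-v|\le2 .
\]
Let $y:\R\to\Z$ be measurable with $|y(v)-v|\le2$. Integrating this bound, and using the triangle inequality for $t<1$, we obtain for all $t>0$
\begin{equation}\label{lclt}
\|p_t\circ y-q_t\|_1\lesssim t^{-1/2},\qquad\|p_t\circ y-q_t\|_2\lesssim t^{-1/4}\wedge t^{-3/4},\qquad\|R_t\circ y-\mathsf R_t\|_2\lesssim1 .
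\end{equation}

Each coordinate of $V_n$ is $n^{-1/2}\overline F$, with $F=J_{\lfloor un\rfloor}(tn^2)$ or $F=n^{-1}\Gamma_{\lfloor un\rfloor}(tn^2)$. With $h,k$ the kernels of $F$, set
\[
h^n(v)=h(\lfloor vn\rfloor),\qquad k_s^n(v)=n\,k_{sn^2}(\lfloor vn\rfloor),\qquad e^n_s(v)=e_{sn^2}(\lfloor vn\rfloor).
\]
By \eqref{var} and polarization, an entry of $\Sigma_n$ equals
\[
\int h^nh'^n\chi(\rho^n)\,\dd v+\iint k^n_sk'^n_s\,e^n_s\,\dd v\,\dd s .
\]
Rescaling the last two bounds in \eqref{lclt}, and using \eqref{kernels}, gives
\[
\|h^n-\mathsf h\|_{L^2(\dd v)}+\|k^n-\mathsf k\|_{L^2(\dd s\,\dd v)}\lesssim n^{-1/2}.
\]
Since $\chi(\rho^n)$ and $e^n$ are bounded, we may replace the kernels by their limits at a cost $O(n^{-1/2})$.

Next, $e_s(y)=m_s(y)+m_s(y+1)-2m_s(y)m_s(y+1)-2\Cov(\eta_s(y),\eta_s(y+1))$. Lemma~\ref{two} and the first bound in \eqref{lclt} give
\[
e_s^n=2\chi(q_s*\rho^n)+O\big(1/(n\sqrt s)\big)
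\]
uniformly in space. By \eqref{int}, this error contributes $O(1/n)$.
\end{proof}

\subsection{Finite-dimensional distributions and the rate}\label{s53}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
We have $q_s*\rho^n\to\rho_s$ pointwise. So $\Sigma_n\to\Sigma(\rho_0,\vartheta)$ by Lemma~\ref{covlem}, \eqref{cov} and dominated convergence. A fixed linear combination of the coordinates of $V_n$ is a centred observable of norm $O(n^{-1/2})$. By Theorem~\ref{LY}(ii), its cumulants of order at least three tend to zero. Hence $V_n\to V$ in law. Together with tightness, this proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
We first check that $\Sigma=\Sigma(\rho_0,\vartheta)$ is invertible. Our assumption gives $\chi(\rho_s)>0$ everywhere for $s>0$. So a null vector $(a_i,b_i)_i$ of $\Sigma$ satisfies
\[
\sum_{i:\,t_i>s}\big\{a_iq_{t_i-s}(v-u_i)+b_i\mathsf R_{t_i-s}(v-u_i)\big\}=0\qquad\text{for a.e.\ }(s,v).
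\]
Take $s$ just below the largest $t_i$. Only the indices with that time remain, and their $u_i$ are distinct. The jump of $\mathsf R$ at $0$ forces $b_i=0$ for these indices. Linear independence of the translates of a Gaussian then forces $a_i=0$. Repeating the argument shows that the whole vector vanishes.

Let $f$ be integrable and of bounded variation. Integrating by parts on each unit interval gives
\[
\Big|\int f\,(\rho^n-\rho_0)\Big|+\Big|\int f\,(\chi(\rho^n)-\vartheta)\Big|\lesssim\delta_n\big(\|f\|_1+\mathrm{TV}(f)\big).
\]
Apply this to $\mathsf h\mathsf h'$ and to the translates of $q_s$, for which $\|q_s\|_1+\mathrm{TV}(q_s)\lesssim1+s^{-1/2}$. With \eqref{cov}, \eqref{int} and Lemma~\ref{covlem}, we get $|\Sigma_n-\Sigma|\lesssim n^{-1/2}+\delta_n$.

We may assume that this quantity is small, so that $\Sigma_n\ge\Sigma/2$. Then Theorem~\ref{BE} applies with $\eps\lesssim n^{-1/2}$, and gives $d_c(V_n,\Sigma_n^{1/2}N)\lesssim n^{-1/2}$. The total variation distance between $\Sigma_n^{1/2}N$ and $V$ is $O(|\Sigma_n-\Sigma|)$. This proves the upper bound.

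For the lower bound, note that $\cJ^n(t_1,u_1)$ takes values in a translate of $n^{-1/2}\Z$. Consider a gap of this lattice whose closure contains $0$. The open slab over this gap is convex. It has probability zero for $V_n$, and at least $cn^{-1/2}$ for $V$.
\end{proof}

\begin{proof}[Proof of Remark~\ref{sharp}]
Consider equilibrium at density $\rho\in(0,1)\setminus\{\frac12\}$. For $s_1<s_2<s_3$, conditioning on $\eta_{s_2}$ and using reversibility gives
\[
\E\big[\overline\eta_{s_1}(0)\,\overline\eta_{s_2}(0)\,\overline\eta_{s_3}(0)\big]=\chi(\rho)(1-2\rho)\,p_{s_2-s_1}(0)\,p_{s_3-s_2}(0).
\]
Hence $|\kappa_3(\Gamma_0(t))|\asymp t^2$ as $t\to\infty$, while $\Var\Gamma_0(t)\asymp t^{3/2}$. The standardized variable $X$ therefore has $|\kappa_3(X)|\asymp\eps\asymp t^{-1/4}$, and Theorem~\ref{BE} gives the upper bound.

Choose a real Schwartz function $f$ with compactly supported Fourier transform and $\E f'''(N)\ne0$. Keeping one more term of the cumulant series in \eqref{cf} gives
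\[
\E f(X)-\E f(N)=\tfrac16\,\kappa_3(X)\,\E f'''(N)+O(t^{-1/2}).
\]
The left side is at most $\|f'\|_1$ times the Kolmogorov distance in absolute value. This gives the lower bound.
\end{proof}

\end{document}
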